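\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\HN}{\mathbb{H}^N_+}
\newcommand{\hs}{\mathfrak{h}_{s,1}}
\newcommand{\Lin}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A slicing approach to the fractional Hardy inequality]{A slicing approach to the sharp $W^{s,1}$ Hardy inequality on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
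We give a short, self-contained proof of a theorem of Bianchi, Stefani and Zagati: the ratio between the sharp $W^{s,1}$ Hardy constants of a bounded convex set and of the half-space is $2^{-s}$ in dimension one, and tends to $\frac12$ as $s\to1^-$ in every dimension. Both statements follow from a single two-sided estimate, obtained by integrating two elementary one-dimensional inequalities over all lines. The argument also shows that $2^{-s}$ is the optimal lower bound for this ratio among convex sets in any dimension, which determines its limit as $s\to0^+$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical framework}

Throughout the paper, $N\ge1$, $\Omega\subsetneq\R^N$ is a non-empty open convex set, and
\[
d_\Omega(x)=\operatorname{dist}(x,\R^N\setminus\Omega),
\qquad
\HN=\{x\in\R^N:x_N>0\}.
\]
For $p\in(1,\infty)$, every $u\in C^\infty_0(\Omega)$ satisfies the \emph{Hardy inequality}
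\[
\int_\Omega|\nabla u|^p\di x\ge\left(\frac{p-1}{p}\right)^p\int_\Omega\frac{|u|^p}{d_\Omega^p}\di x.
\]
The constant is optimal whatever the shape of $\Omega$, see~\cite{MMP98,MS97}, and it degenerates at $p=1$.

\subsection{Fractional framework}

For $s\in(0,1)$ and $p\in[1,\infty)$, the role of the gradient is taken by the seminorm
\[
[u]_{W^{s,p}(\R^N)}=\left(\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\di x\di y\right)^{\frac1p}.
\]
We write $\mathcal W^{s,p}_0(\Omega)$ for the corresponding completion of $C^\infty_0(\Omega)$, and
\[
\mathfrak h_{s,p}(\Omega)=\inf\left\{[u]^p_{W^{s,p}(\R^N)}:u\in C^\infty_0(\Omega),\ \int_\Omega\frac{|u|^p}{d_\Omega^{sp}}\di x=1\right\}
\]
for the \emph{sharp fractional Hardy constant}. For $p>1$, Brasco and Cinti~\cite{BC18} showed that this constant is positive. Bianchi, Brasco and Zagati~\cite{BBZ24} then proved that $\mathfrak h_{s,p}(\Omega)=\mathfrak h_{s,p}(\HN)$ when $p=2$ or $sp\ge1$, and asked whether the same is true for the remaining exponents.

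\subsection{The convex case}

At $p=1$ the answer is negative. This is the main result of Bianchi, Stefani and Zagati~\cite[Th.~1.2]{BSZ26}, and our purpose is to prove it in a simpler way.

\begin{theorem}[Bianchi--Stefani--Zagati]
\label{res:main}
Assume that $\Omega$ is bounded. For $N=1$ and every $s\in(0,1)$,
\begin{equation}
\label{eq:main1}
\hs(\Omega)=2^{-s}\,\hs(\mathbb H^1_+)=\frac{2^{2-s}}{s},
\end{equation}
and this value is attained in $\mathcal W^{s,1}_0(\Omega)$. For $N\ge2$,
\begin{equation}
\label{eq:mainN}
\lim_{s\to1^-}\frac{\hs(\Omega)}{\hs(\HN)}=\frac12.
\end{equation}
\end{theorem}

\subsection{Slicing approach}

We derive both parts of Theorem~\ref{res:main} from an estimate valid for all $N$ and $s$. Let $\Lin$ be the space of oriented lines in $\R^N$, with its invariant measure $\mathrm dL$ (see Section~\ref{sec:lines}). If $\Omega$ is bounded, we attach to each line its \emph{chord length} and its \emph{depth},
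\[
\ell_\Omega(L)=\operatorname{length}(L\cap\Omega),
\qquad
m_\Omega(L)=\max_{x\in L}d_\Omega(x).
\]
We also set
\[
C_{N,q}=\frac12\int_{\Sph}|\omega_N|^q\di\omega
\quad\text{for}\ q\ge0,
\]
so that $C_{1,q}=1$ and $C_{N,q}$ is non-increasing in $q$.

\begin{theorem}
\label{res:bounds}
For every $N\ge1$ and $s\in(0,1)$,
\begin{equation}
\label{eq:lower}
\hs(\HN)=\frac4s\,C_{N,s}
\qquad\text{and}\qquad
\hs(\Omega)\ge2^{-s}\,\hs(\HN).
\end{equation}
If $\Omega$ is bounded, then
\begin{equation}
\label{eq:twosided}
2^{-s}\le\frac{\hs(\Omega)}{\hs(\HN)}\le\frac12\,\frac{\int_\Lin\ell_\Omega^{1-s}\di L}{\int_\Lin m_\Omega^{1-s}\di L}.
\end{equation}
\end{theorem}

Theorem~\ref{res:main} can be read off from~\eqref{eq:twosided}. For $N=1$ we have $\ell_\Omega=2m_\Omega$, so the two bounds agree. As $s\to1^-$, both integrals tend to the measure of the set of lines meeting $\Omega$, so they cancel.

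The lower bound in~\eqref{eq:lower} is stronger than the one in~\cite[Th.~1.1]{BSZ26}, which has $\frac12$ in place of $2^{-s}$. This settles the question on the limit $s\to0^+$ raised in~\cite[Rem.~4.7]{BSZ26}.

\begin{corollary}
\label{res:zero}
For every $N\ge1$ and $s\in(0,1)$, whether or not $\Omega$ is bounded,
\[
2^{-s}\,\hs(\HN)\le\hs(\Omega)\le\hs(\HN),
\]
with equality on the left for $\Omega=\R^{N-1}\times(0,1)$. In particular,
\[
\lim_{s\to0^+}s\,\hs(\Omega)=\lim_{s\to0^+}s\,\hs(\HN)=4\,C_{N,0}.
\]
\end{corollary}

Let us compare the two proofs of Theorem~\ref{res:main}. In~\cite{BSZ26}, the half-space constant is found by letting $p\to1^+$ in the formula of~\cite{BBZ24}, which rests on the construction of supersolutions, and $\hs(\Omega)$ is identified with a weighted Cheeger constant. The case $N=1$ then uses the fractional isoperimetric and Hardy--Littlewood inequalities. The case $N\ge2$ is a separate argument, based on Larson's bound for the perimeter of inner parallel bodies~\cite{L16} and on D\'avila's limit formula~\cite{D02}. The proof below invokes none of these results, and it involves neither the perimeter of $\Omega$ nor special functions. Beyond basic integration theory, it needs only supporting hyperplanes and the a.e.\ differentiability of the Lipschitz function $d_\Omega$.

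\begin{remark}[Origin of the ingredients]
From~\cite{BSZ26} we keep the test function $\mathbf 1_\Omega$ and, in dimension one, the plan of passing to superlevel sets $E$ and comparing both sides of the inequality with $|E|^{1-s}$; see also~\cite{V91} and~\cite[Sec.~3.4]{FS08}. The passage from lines to convex sets in the lower bound is the method of Loss and Sloane~\cite{LS10}, which builds on the directional distances of Davies~\cite{D89}. Ludwig~\cite{L14} used slicing to find the limits of fractional perimeters, and the chord formula~\eqref{eq:chord} is well known, see~\cite[Lem.~2.1]{FLZ26} and the references given there. Estimate~\eqref{eq:kernel} is a one-sided form of a lemma of Savin and Valdinoci, see~\cite[Lem.~6.1]{DPV12}; their technique was applied to other fractional Hardy inequalities in~\cite{CR24}. The value of $\hs(\HN)$ can also be deduced from the ground state method of Frank and Seiringer~\cite[Th.~1.1]{FS10}.

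What we add is the direct proof of Lemma~\ref{res:line}, which treats half-lines and bounded intervals at once, and the pairing of~\eqref{eq:chord} with the depth estimate of Lemma~\ref{res:depth}.
\end{remark}

\section{Preliminaries}

We fix the notation for slices and check that characteristic functions of bounded convex sets may be used as test functions. From now on, $s\in(0,1)$.

\subsection{Integration over lines}
\label{sec:lines}

An oriented line $L=\{z+t\omega:t\in\R\}$ is determined by $\omega\in\Sph$ and $z\in\omega^\perp$, and we put $\mathrm dL=\frac12\di z\di\omega$. When $N=1$, both $\mathrm dz$ and $\mathrm d\omega$ are counting measures. By Tonelli's Theorem, every Borel function $F\ge0$ satisfies
\begin{equation}
\label{eq:tonelli}
\int_\Lin\int_\R F(z+t\omega,\omega)\di t\di L=\frac12\int_{\R^N}\int_{\Sph}F(x,\omega)\di\omega\di x.
\end{equation}
For a Borel function $u$, let $u_L(t)=u(z+t\omega)$. Polar coordinates and~\eqref{eq:tonelli} give
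\begin{equation}
\label{eq:slice}
[u]_{W^{s,1}(\R^N)}
=\frac12\int_{\R^N}\int_{\Sph}\int_\R\frac{|u(x+r\omega)-u(x)|}{|r|^{1+s}}\di r\di\omega\di x
=\int_\Lin[u_L]_{W^{s,1}(\R)}\di L.
\end{equation}

\subsection{Fractional setting}

As in~\cite{BSZ26}, for a Borel set $E\subseteq\Omega$ we write
\[
P_s(E)=[\mathbf 1_E]_{W^{s,1}(\R^N)}=2\int_E\int_{\R^N\setminus E}\frac{\mathrm dy\di x}{|x-y|^{N+s}},
\qquad
V_{s,\Omega}(E)=\int_E\frac{\mathrm dx}{d_\Omega^s}.
\]
On the real line, $P_s((0,\ell))=\frac4s\int_0^\ell t^{-s}\di t$. Hence, by~\eqref{eq:slice}, every bounded open convex set $K$ satisfies
\begin{equation}
\label{eq:chord}
P_s(K)=\frac{4}{s(1-s)}\int_\Lin\ell_K^{1-s}\di L<\infty.
\end{equation}

\begin{lemma}
\label{res:test}
If $K\subseteq\Omega$ is non-empty, bounded, open and convex, then $\mathbf 1_K\in\mathcal W^{s,1}_0(\Omega)$ and
\[
\hs(\Omega)\,V_{s,\Omega}(K)\le P_s(K).
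\]
\end{lemma}

\begin{proof}
We may assume that $0\in K$, so that $\lambda K\Subset K$ for $\lambda\in(0,1)$. Let $\lambda_j\uparrow1$ and let $u_j$ be the mollification of $\mathbf 1_{\lambda_jK}$ at a scale $\varepsilon_j\to0$ so small that $u_j\in C^\infty_0(K)$. Then $0\le u_j\le1$ and $u_j\to\mathbf 1_K$ pointwise. Since $u_j$ is an average of translates of $\mathbf 1_{\lambda_jK}$,
\[
\hs(\Omega)\int_\Omega\frac{u_j}{d_\Omega^s}\di x\le[u_j]_{W^{s,1}(\R^N)}\le P_s(\lambda_jK)=\lambda_j^{N-s}P_s(K)\le P_s(K),
\]
and the inequality follows from Fatou's Lemma.

Next, the functions $g_j(x,y)=(u_j(x)-u_j(y))\,|x-y|^{-N-s}$ converge pointwise to the analogous function $g$ built from $\mathbf 1_K$, and $\|g_j\|_{L^1}\le\|g\|_{L^1}<\infty$. Fatou's Lemma applied to $|g_j|+|g|-|g_j-g|\ge0$ gives $\|g_j-g\|_{L^1}\to0$, that is, $[u_j-\mathbf 1_K]_{W^{s,1}(\R^N)}\to0$.
\end{proof}

\section{The slicing approach}

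This section contains one estimate for each side of~\eqref{eq:twosided}.

\subsection{The Hardy inequality on a line}

The idea is to parametrize a set by the amount of its measure lying to the left of each point.

\begin{lemma}
\label{res:line}
Let $I\subsetneq\R$ be an open interval with $k\in\{1,2\}$ finite endpoints. Then
\[
[v]_{W^{s,1}(\R)}\ge\frac{4}{s\,k^s}\int_I\frac{|v|}{d_I^s}\di x
\quad\text{for all}\ v\in C^\infty_0(I).
\]
\end{lemma}

\begin{proof}
The sets $E_\tau=\{|v|>\tau\}$ satisfy
\[
|v(x)|=\int_0^\infty\mathbf 1_{E_\tau}(x)\di\tau,
\qquad
|v(x)-v(y)|\ge\int_0^\infty|\mathbf 1_{E_\tau}(x)-\mathbf 1_{E_\tau}(y)|\di\tau.
\]
It is therefore enough to prove that $P_s(E)\ge\frac{4}{sk^s}V_{s,I}(E)$ for every non-empty bounded open set $E\subseteq I$.

Put $\mu=|E|$ and $a(x)=|E\cap(-\infty,x)|$. The function $a$ is Lipschitz and non-decreasing, with $a'=\mathbf 1_E$ a.e., so
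\begin{equation}
\label{eq:change}
\int_E\varphi(a(x))\di x=\int_0^\mu\varphi(t)\di t
\quad\text{for every Borel function}\ \varphi\ge0.
\end{equation}
Fix $x\in E$. The set $A=\{r>0:x-r\in E\}$ has measure $a(x)$. Thus $(0,a(x))\setminus A$ and $A\setminus(0,a(x))$ have the same measure, and $r^{-1-s}$ is larger on the first of these sets than on the second. Consequently,
\begin{equation}
\label{eq:kernel}
\int_{(-\infty,x)\setminus E}\frac{\mathrm dy}{|x-y|^{1+s}}
=\int_{(0,\infty)\setminus A}\frac{\mathrm dr}{r^{1+s}}
\ge\int_{a(x)}^\infty\frac{\mathrm dr}{r^{1+s}}
=\frac{a(x)^{-s}}{s}.
\end{equation}
The same bound holds to the right of $x$, with $\mu-a(x)$ in place of $a(x)$. By~\eqref{eq:change},
\[
P_s(E)\ge\frac2s\int_0^\mu\big(t^{-s}+(\mu-t)^{-s}\big)\di t=\frac4s\,\frac{\mu^{1-s}}{1-s}.
\]
If $k=1$, we may assume that $I=(0,\infty)$, and then $d_I\ge a$ on $E$. If $k=2$, then $d_I\ge\min\{a,\mu-a\}$ on $E$. In both cases,~\eqref{eq:change} yields
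\[
V_{s,I}(E)\le k\int_0^{\mu/k}t^{-s}\di t=k^s\,\frac{\mu^{1-s}}{1-s}.
\]
The last two displays give the claim.
\end{proof}

\subsection{The depth estimate}

Along a chord, $d_\Omega^{1-s}$ rises from $0$ to $m_\Omega^{1-s}$ and returns to~$0$. Integrating this observation over all lines bounds the weighted volume from below.

\begin{lemma}
\label{res:depth}
If $\Omega$ is bounded, then
\[
\frac{2}{1-s}\int_\Lin m_\Omega^{1-s}\di L\le C_{N,1}\,V_{s,\Omega}(\Omega).
\]
\end{lemma}

\begin{proof}
Let $L$ meet $\Omega$. The Lipschitz function $f(t)=d_\Omega(z+t\omega)$ is positive exactly on a bounded interval $(\alpha,\beta)$. Hence $f^{1-s}$ is locally Lipschitz in $(\alpha,\beta)$, tends to $0$ at both endpoints, and has maximum $m_\Omega(L)^{1-s}$. It follows that
\[
2\,m_\Omega(L)^{1-s}\le\int_\alpha^\beta\big|(f^{1-s})'\big|\di t=(1-s)\int_\alpha^\beta\frac{|f'|}{f^s}\di t.
\]
By Rademacher's Theorem and~\eqref{eq:tonelli}, we have $f'(t)=\omega\cdot\nabla d_\Omega(z+t\omega)$ for a.e.\ $(L,t)$. Integrating over $\Lin$, and using~\eqref{eq:tonelli} and $|\nabla d_\Omega|\le1$, we obtain
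\[
\frac{2}{1-s}\int_\Lin m_\Omega^{1-s}\di L
\le\int_\Omega\frac{1}{d_\Omega^s}\left(\frac12\int_{\Sph}|\omega\cdot\nabla d_\Omega|\di\omega\right)\mathrm dx
\le C_{N,1}\,V_{s,\Omega}(\Omega).
\qedhere
\]
\end{proof}

\section{Proofs of the results}

\subsection{Proof of Theorem~\ref{res:bounds}}

We apply Lemma~\ref{res:line} on every line, and then test with a box and with $\Omega$ itself.

\begin{proof}[Proof of Theorem~\ref{res:bounds}]
\textit{Lower bounds}.
Let $k=1$ if $\Omega=\HN$, and $k=2$ otherwise. For $x\in\Omega$ and $\omega\in\Sph$, put
\[
\delta(x,\omega)=\inf\{|t|:x+t\omega\notin\Omega\}\in(0,\infty].
\]
Take a hyperplane supporting $\Omega$ at a boundary point nearest to $x$, and let $\nu$ be a unit normal to it. This hyperplane is disjoint from $\Omega$ and lies at distance at most $d_\Omega(x)$ from~$x$. Hence $\delta(x,\omega)\le d_\Omega(x)/|\omega\cdot\nu|$, and so
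\[
\frac12\int_{\Sph}\frac{\mathrm d\omega}{\delta(x,\omega)^s}\ge\frac{C_{N,s}}{d_\Omega(x)^s}.
\]
Every non-empty slice $L\cap\Omega$ is an interval with at most $k$ finite endpoints; if it has none, then $\delta^{-s}$ vanishes along $L$. Thus, for $u\in C^\infty_0(\Omega)$, formula~\eqref{eq:slice}, Lemma~\ref{res:line} and~\eqref{eq:tonelli} give
\[
[u]_{W^{s,1}(\R^N)}
\ge\frac{4}{s\,k^s}\int_\Omega|u(x)|\left(\frac12\int_{\Sph}\frac{\mathrm d\omega}{\delta(x,\omega)^s}\right)\mathrm dx
\ge\frac{4\,C_{N,s}}{s\,k^s}\int_\Omega\frac{|u|}{d_\Omega^s}\di x.
\]
Therefore $\hs(\HN)\ge\frac4sC_{N,s}$ and $\hs(\Omega)\ge2^{-s}\,\frac4sC_{N,s}$.

\vspace{1ex}

\textit{Upper bound for the half-space}.
If $G$ is a half-space at distance $h>0$ from $x$, then, in polar coordinates,
\[
\int_G\frac{\mathrm dy}{|x-y|^{N+s}}=\int_{\{\omega_N>0\}}\int_{h/\omega_N}^\infty\frac{\mathrm dr}{r^{1+s}}\di\omega=\frac{C_{N,s}}{s\,h^s}.
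\]
The complement of the box $K_R=(0,R)^{N-1}\times(0,1)$ is a union of $2N$ half-spaces, one for each face. Opposite faces contribute equally after integration over $K_R$, so
\begin{equation}
\label{eq:box}
P_s(K_R)\le\frac{4\,C_{N,s}}{s}\sum_{i=1}^N\int_{K_R}\frac{\mathrm dx}{x_i^s}
=\frac{4\,C_{N,s}}{s}\left(1+\frac{N-1}{R^s}\right)\frac{|K_R|}{1-s}.
\end{equation}
Since $V_{s,\HN}(K_R)=|K_R|/(1-s)$, Lemma~\ref{res:test} gives $\hs(\HN)\le\frac4sC_{N,s}$ in the limit $R\to\infty$. This completes the proof of~\eqref{eq:lower}.

\vspace{1ex}

\textit{Upper bound for bounded sets}.
By Lemma~\ref{res:test} with $K=\Omega$, formula~\eqref{eq:chord} and Lemma~\ref{res:depth},
\begin{equation}
\label{eq:upper}
\hs(\Omega)\le\frac{P_s(\Omega)}{V_{s,\Omega}(\Omega)}\le\frac{2\,C_{N,1}}{s}\,\frac{\int_\Lin\ell_\Omega^{1-s}\di L}{\int_\Lin m_\Omega^{1-s}\di L}.
\end{equation}
As $\frac2sC_{N,1}\le\frac2sC_{N,s}=\frac12\,\hs(\HN)$, estimate~\eqref{eq:twosided} follows.
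\end{proof}

\subsection{Proof of Theorem~\ref{res:main}}

It remains to evaluate the right-hand side of~\eqref{eq:twosided}.

\begin{proof}[Proof of Theorem~\ref{res:main}]
If $N=1$, then $\ell_\Omega=|\Omega|=2m_\Omega$, so both bounds in~\eqref{eq:twosided} equal $2^{-s}$. Together with $\hs(\mathbb H^1_+)=\frac4s$, this is~\eqref{eq:main1}. Equality then holds throughout~\eqref{eq:upper}. Hence the constant is attained by $\mathbf 1_\Omega/V_{s,\Omega}(\Omega)$, which lies in $\mathcal W^{s,1}_0(\Omega)$ by Lemma~\ref{res:test}.

If $N\ge2$, let $M$ be the measure of the set of lines meeting $\Omega$. Since $\Omega$ contains a ball and is contained in a ball, $0<M<\infty$. On these lines $\ell_\Omega$ and $m_\Omega$ take values in $(0,\operatorname{diam}\Omega]$, and on all other lines they vanish. By dominated convergence, both integrals in~\eqref{eq:twosided} tend to $M$ as $s\to1^-$. Thus both bounds tend to $\frac12$, which proves~\eqref{eq:mainN}.
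\end{proof}

\subsection{Proof of Corollary~\ref{res:zero}}

The inequality $\hs(\Omega)\le\hs(\HN)$ is contained in~\cite[Th.~1.1]{BSZ26}. We include the standard dilation argument for it.

\begin{proof}[Proof of Corollary~\ref{res:zero}]
The constant $\hs(\Omega)$ is invariant under rigid motions and dilations. Choosing a point of $\Omega$ and a boundary point nearest to it, we may therefore assume that $0\in\partial\Omega$ and that $\Omega$ contains the open unit ball $B$ centered at $e_N$. A hyperplane supporting $\Omega$ at $0$ is tangent to $B$, so $\Omega\subseteq\HN$.

The balls $\lambda B$ increase to $\HN$ as $\lambda\to\infty$. Hence any $u\in C^\infty_0(\HN)$ belongs to $C^\infty_0(\lambda\Omega)$ for large $\lambda$. Since $d_{\lambda\Omega}(x)\le x_N$ on $\lambda\Omega$,
\[
[u]_{W^{s,1}(\R^N)}\ge\hs(\lambda\Omega)\int_{\lambda\Omega}\frac{|u|}{d_{\lambda\Omega}^s}\di x\ge\hs(\Omega)\int_{\HN}\frac{|u|}{x_N^s}\di x.
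\]
Thus $\hs(\Omega)\le\hs(\HN)$. The lower bound and the limit as $s\to0^+$ now follow from~\eqref{eq:lower}.

Finally, if $\Omega=\R^{N-1}\times(0,1)$, then $V_{s,\Omega}(K_R)=2^s|K_R|/(1-s)$. Lemma~\ref{res:test} and~\eqref{eq:box} give $\hs(\Omega)\le2^{-s}\,\hs(\HN)$ in the limit $R\to\infty$.
\end{proof}

\end{document}
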